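\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Kak}[1]{(\mathrm K_{#1})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the density theorem for curved Kakeya sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Kakeya set conjecture in every dimension, Nadjimzadah found a dense set of H\"ormander-type families of curves whose Kakeya sets have full dimension, although the critical maximal estimate fails for them. We give a short, self-contained proof. It uses division by a linear polynomial, a single perturbation, and the determinant of a rank-one update. The failure of the maximal estimate, which the original argument quotes, is proved directly. We also recover his theorems on quadratic curves and on the $\tan$-example, the former with a Kakeya hypothesis in a possibly smaller dimension.
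\end{abstract}

\maketitle

\section{Introduction}

Write $\Kak{N}$ for the statement that every compact subset of $\R^N$ containing unit segments in all directions has Hausdorff dimension $N$. Wang and Zahl proved $\Kak{3}$ \cite{WZ}, and a recent manuscript of OpenAI \cite{OAI} announces an estimate that implies $\Kak{N}$ for all $N$; see \cite[(4.1)]{HJ}. We do not rely on these works, and keep $\Kak{N}$ as a hypothesis.

For the curves attached to H\"ormander's oscillatory integrals, the analogous statement is false \cite{Bou}. Nadjimzadah \cite{Nad} showed that, granted $\Kak{N}$ for all $N$, it nevertheless holds for a dense set of families of curves, and that these families can be taken to violate the critical maximal estimate. This note reduces his theorem to three short computations. We begin with an example.

\subsection{A basic example}

For $\eta\ge0$ and $y,w\in\R^2$, consider the curves
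\[
x=w+(t+\eta t^3)y+t^2(y_2,0),\qquad |t|\le 1.
\]
When $\eta=0$ this is Bourgain's example: the choice $w=(0,y_1)$ puts a curve of every direction $y$ on the surface $x_1=tx_2$.

When $\eta>0$ the leading coefficient $\eta y$ ranges over an open set, however $w$ is chosen. We will see that this alone forces Kakeya sets to have dimension $3$, given $\Kak{7}$. Some compression survives, though. For $w=(0,y_1)$, the map $y\mapsto x$ has Jacobian $(t+\eta t^3)^2-t^2=O(t^4)$. For straight lines such a Jacobian vanishes to order at most two, and we will see that order three already defeats the $L^3$ maximal estimate.

\subsection{Main results}

The setting is that of \cite{GGNSZ,Nad}. Let $n\ge3$ and $m=n-1$. Fix closed balls $W,Y\subset\R^m$ and a nondegenerate compact interval $I$, and put $Q=W\times I\times Y$. For $X=X(w,t;y)$ in the Fr\'echet space $C^\infty(Q;\R^m)$, write
\[
A=\nabla_wX,\qquad S=A^{-1}\nabla_yX,
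\]
and let primes denote $t$-derivatives. The \emph{H\"ormander-type} maps, those for which $A$ and $S'$ are invertible throughout $Q$, form an open set $\mathbf H$. The subset $\mathbf B\subset\mathbf H$ is defined by \emph{Bourgain's condition}: $S''$ is a scalar multiple of $S'$ at every point of $Q$.

Let $\gamma_{y,w}=\{(X(w,t;y),t):t\in I\}$. An \emph{$X$-Kakeya set} is a compact subset of $\R^n$ that contains, for every $y\in Y$, a curve $\gamma_{y,w}$ with $w\in W$. With $N_\delta$ denoting the $\delta$-neighborhood, put
\[
\mathcal K^X_\delta f(y)=\sup_{w\in W}\frac1{|N_\delta(\gamma_{y,w})|}\int_{N_\delta(\gamma_{y,w})}|f|.
\]
The \emph{critical estimate} is the assertion that, for every $\varepsilon>0$,
\begin{equation}\label{eq:critical}
\|\mathcal K^X_\delta f\|_{L^n(Y)}\lesssim_\varepsilon\delta^{-\varepsilon}\|f\|_{L^n(\R^n)}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{Nad}}]\label{thm:density}
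Let $n\ge3$. There is a set $\mathbf P\subset\mathbf H\setminus\mathbf B$, dense in $\mathbf H$, with the following property. If $\Kak{N}$ holds for all $N$, then for $X\in\mathbf P$ every $X$-Kakeya set has Hausdorff dimension $n$.

Moreover, $\mathbf B$ is closed and nowhere dense in $\mathbf H$, and \eqref{eq:critical} fails for every $X\in\mathbf H\setminus\mathbf B$.
\end{theorem}

The two underlying ideas for the first assertion are Nadjimzadah's: add a small term of top degree in $t$, and lift polynomial curves to lines. We keep both. The proof is simplified in three places.

First, \cite{Nad} develops a general notion of lift and applies it through the normal form of a submersion, a rank computation for the direction map, and the submersion theorem. He and Jian \cite{HJ} use the same polynomial lift, in the same coordinates, to treat phases satisfying Bourgain's condition. We place that lift inside a space of polynomials. The slope of the lifted line is then the free parameter itself, and none of these steps is needed.

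Second, \cite[Lemmas 5.1 and 5.2]{Nad} use separate perturbations for the density of $\mathbf P$ and the nowhere density of $\mathbf B$. One perturbation gives both.

Third, \cite{Nad} quotes the failure of \eqref{eq:critical}. For maps coming from phase functions this is due to Bourgain \cite{Bou} and Guo--Wang--Zhang \cite{GWZ}, who work with normal forms. For general $X$ it is stated in \cite[Theorem 1.18(1)]{GGNSZ}, with the proof omitted. We prove it for all $X\notin\mathbf B$ in the given coordinates, with an explicit choice of curves.

The other two theorems of \cite{Nad} follow with little extra work. Here the definitions above are also used with cubes in place of balls. For an $m\times m$ matrix $B$, let
\[
X_B(w,t;y)=w+ty+t^2By,\qquad y\in[-1,1]^m,
\]
where $I$ is a short interval about $0$ and $W$ is large enough in terms of $B$.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{Nad}}]\label{thm:quadratic}
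Assume $\Kak{N}$ for $N=n-\rank B+2\rank B^2$. Then the least Hausdorff dimension of an $X_B$-Kakeya set is $n-\rank B+\rank B^2$. It is attained by a subset of a smooth variety of that dimension.
\end{theorem}

In \cite{Nad} the hypothesis is made in dimension $n+\rank B^2\ge N$. That implies ours, by taking products with a cube. The upper bound for $B^2=0$ goes back to Wisewell \cite{Wis}.

Finally, write $y=(\bar y,y_m)$ and $w=(\bar w,w_m)$. For $w,y\in[-0.1,0.1]^m$ and $t\in[0.9,1.1]$, let
\[
X_{\tan}(w,t;y)=\bigl(\bar w-t^2\bar y,\ \arctan(w_m/t)-ty_m\bigr).
\]

\begin{theorem}[{\cite[Theorem 1.7]{Nad}}]\label{thm:tan}
If $\Kak{2n}$ holds, then every $X_{\tan}$-Kakeya set has Hausdorff dimension $n$.
\end{theorem}

\subsection{Outline}

Section \ref{sec:mechanisms} states two propositions, which are proved in Sections \ref{sec:poly} and \ref{sec:compression}. Section \ref{sec:density} deduces Theorem \ref{thm:density}. Section \ref{sec:other}, on which the main theorem does not depend, proves Theorems \ref{thm:quadratic} and \ref{thm:tan}.

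\section{The two mechanisms}\label{sec:mechanisms}

Fix integers $D_1,\dots,D_k\ge1$. If $p=(p_1,\dots,p_k)$ is a tuple of polynomials with $\deg p_i\le D_i$, its \emph{leading vector} is the point of $\R^k$ whose $i$th entry is the coefficient of degree $D_i$ in $p_i$. Its \emph{graph} is $\{(p(t),t):t\in I\}$.

\begin{proposition}[Polynomial curves]\label{prop:poly}
Assume $\Kak{N}$ for $N=1+\sum_iD_i$. Let $K\subset\R^{k+1}$ be compact. Suppose that each point of some nonempty open subset of $\R^k$ is the leading vector of a tuple $p$ whose graph lies in $K$. Then $\dimH K=k+1$.
\end{proposition}

\begin{proposition}[Compression]\label{prop:compression}
Let $n\ge3$ and $X\in\mathbf H\setminus\mathbf B$. For all small $\delta$,
\[
\|\mathcal K_\delta^X\|_{L^n(\R^n)\to L^n(Y)}\gtrsim_X\delta^{-1/(2n^2)}.
\]
\end{proposition}

We use three textbook facts.
\begin{enumerate}
\item Locally Lipschitz maps do not increase Hausdorff dimension, and $\dimH(K\times\R^s)\le\dimH K+s$.
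\item $\Kak{N}$ also applies to a compact set that contains a segment $\{(a+tv,t):t\in I\}$ for each slope $v$ in a ball of $\R^{N-1}$. Indeed, finitely many rotated and dilated copies of such a set contain unit segments in all directions.
\item Polynomials are dense in $C^\infty(Q;\R^m)$ (Weierstrass's theorem with derivatives).
\end{enumerate}

\section{Proof of Proposition \ref{prop:poly}}\label{sec:poly}

Let $V\cong\R^{N-1}$ be the space of tuples $q$ of polynomials in an indeterminate $T$ with $\deg q_i<D_i$. Consider the closed set
\[
\widetilde K=\{(q,t)\in V\times\R:(q(t),t)\in K\}.
\]
This is the lift of \cite[Proposition 2.5(ii)]{Nad}, written without a basis.

Division by $T-t$ gives $q=q(t)+(T-t)r$, where $\deg r_i<D_i-1$. So $\widetilde K$ lies in the image of $K\times\R^{N-1-k}$ under the polynomial map $(x,t,r)\mapsto(x+(T-t)r,\,t)$. Hence
\begin{equation}\label{eq:dim}
\dimH\widetilde K\le\dimH K+N-1-k.
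\end{equation}

By hypothesis, for every $v$ in some closed ball of $V$ there is a tuple $p$, with graph in $K$, that has the same leading vector as $Tv$. Then $a=p-Tv$ belongs to $V$, and $a+tv=p-(T-t)v$ takes the value $p(t)$ at $T=t$. Thus
\[
(a+tv,\,t)\in\widetilde K\qquad(t\in I).
\]
These segments lie in a bounded set, because the tuples $p$ have bounded degree and are uniformly bounded on $I$. By $\Kak{N}$, we have $\dimH\widetilde K=N$. Now \eqref{eq:dim} gives $\dimH K\ge k+1$. \qed

\section{Proof of Proposition \ref{prop:compression}}\label{sec:compression}

The scheme goes back to \cite{Bou,GWZ}: choose $w$ as a function of $y$ so that a Jacobian vanishes to high order, and test on short pieces of the resulting tubes. Here a rank-one matrix provides the choice.

Since $X\notin\mathbf B$, the matrix $M=\frac12(S')^{-1}S''$ is non-scalar at some point of $Q$, and so at some interior point. Translate that point to the origin. From now on $M$ is the value at the origin, and $A(t)$, $S(t)$ are the values at $(0,t;0)$.

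Because $M$ is not scalar, there is a column vector $u$ such that $u$ and $Mu$ are independent. Choose a row vector $\ell$ with $\ell u=0$ and $\ell Mu=1$, and set
\[
C=S'(0)\,u\ell-S(0).
\]
By Taylor's formula,
\[
C+S(t)=S'(0)\bigl(u\ell+tR\bigr),\qquad R=R(t)=\Id+tM+O(t^2).
\]
We have $R^{-1}=\Id-tM+O(t^2)$, and so $\ell R^{-1}u=-t+O(t^2)$. The formula for the determinant of a rank-one update gives, for small $t\ne0$,
\[
\det(u\ell+tR)=t^m\det R\cdot\bigl(1+t^{-1}\ell R^{-1}u\bigr)=O(|t|^{m+1}).
\]
For small $y$, take $w=Cy\in W$ and put $F_t(y)=X(Cy,t;y)$. Then $DF_t(0)=A(t)(C+S(t))$, and therefore
\begin{equation}\label{eq:jac}
\det DF_t(0)=O(|t|^n).
\end{equation}

Let $\rho=\delta^{1/2}$ and $\tau=\rho^{1/n}$, and define
\[
E=\{(x,t):|t|\le\tau,\ |x-F_t(y)|<\delta\text{ for some }|y|\le\rho\}.
\]
The slice of $E$ at height $t$ lies within $O(\rho^2)$ of the ellipsoid $\{F_t(0)+DF_t(0)y:|y|\le\rho\}$. Let $\sigma_1,\dots,\sigma_m\lesssim1$ be the singular values of $DF_t(0)$. By \eqref{eq:jac}, the slice has measure
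\[
\lesssim\prod_{i=1}^m(\rho\sigma_i+\rho^2)\lesssim\rho^m\bigl(|\det DF_t(0)|+\rho\bigr)\lesssim\rho^m\tau^n.
\]
Hence $|E|\lesssim\rho^m\tau^{n+1}$.

For $|y|\le\rho$, the tube $N_\delta(\gamma_{y,Cy})$ has measure $\lesssim\delta^m$ and meets $E$ in measure $\gtrsim\tau\delta^m$. So $\mathcal K_\delta^X1_E(y)\gtrsim\tau$ for these $y$, and
\[
\|\mathcal K_\delta^X1_E\|_{L^n(Y)}^n\gtrsim\rho^m\tau^n\gtrsim\tau^{-1}\|1_E\|_{L^n(\R^n)}^n.
\]
Since $\tau^{-1/n}=\delta^{-1/(2n^2)}$, the proposition follows. \qed

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

Let $\mathbf P$ consist of the polynomial maps in $\mathbf H\setminus\mathbf B$ whose term of highest degree in $t$ has the form $\eta t^Dy$, with $\eta\ne0$ and $D\ge1$. For such an $X$, every $X$-Kakeya set contains a graph with leading vector $\eta y$ for each $y\in Y$. It has dimension $n$ by Proposition \ref{prop:poly}, applied with $k=m$ and all $D_i=D$. Proposition \ref{prop:compression} shows that \eqref{eq:critical} fails on $\mathbf H\setminus\mathbf B$.

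To prove that $\mathbf P$ is dense, it is enough to approximate a polynomial map $X_0\in\mathbf H$, since $\mathbf H$ is open. After translating $t$, we may assume $0\in I$. Take $D\ge3$ larger than the degree of $X_0$, take any $m\times m$ matrix $J$ of rank one, and set
\[
X_\eta=X_0+\eta\,(t^2Jy+t^Dy).
\]
As $\eta\to0$ we have $X_\eta\to X_0$, so $X_\eta\in\mathbf H$ for small $\eta$. The perturbation does not change $A$. Thus, at any fixed point of $Q$ with $t=0$,
\[
S_\eta'=S_0',\qquad S_\eta''=S_0''+2\eta A^{-1}J.
\]
The rank-one matrix $A^{-1}J$ is not a multiple of the invertible matrix $S_0'$, because $m\ge2$. So $X_\eta\in\mathbf B$ for at most one $\eta$, and every other small $\eta\neq0$ gives $X_\eta\in\mathbf P$.

Finally, $X\in\mathbf H$ lies outside $\mathbf B$ exactly when $S'$ and $S''$ are linearly independent at some point. This is an open condition on $X$. Hence $\mathbf B$ is closed, and it is nowhere dense because it misses $\mathbf P$. \qed

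\section{Proofs of Theorems \ref{thm:quadratic} and \ref{thm:tan}}\label{sec:other}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
Choose matrices $\alpha,\mu,\beta$ as follows. The rows of $\alpha$ are a basis of the left kernel of $B$. The rows of $\mu$ extend them to a basis of the left kernel of $B^2$. The rows of $\beta$ complete a basis of all row vectors. The numbers of rows are, respectively,
\[
a=m-\rank B,\qquad d=\rank B-\rank B^2,\qquad b=\rank B^2.
\]

For the lower bound, apply $(x,t)\mapsto(\alpha x,\beta x,t)$ to an $X_B$-Kakeya set $K$. The curves become graphs with $a$ coordinates of degree at most one, $b$ coordinates of degree at most two, and leading vector $(\alpha y,\beta By)$. The rows of $\alpha$ and $\beta B$ are jointly independent: multiplying a relation among them by $B$ leaves a relation among the rows of $\beta B^2$, which are independent. So the leading vectors cover an open subset of $\R^{a+b}$. Proposition \ref{prop:poly}, with $N=1+a+2b$, gives $\dimH K\ge a+b+1=n-d$.

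For the upper bound, note that the rows of $\mu B$ are independent and lie in the left kernel of $B$, while the rows of $\mu$ are independent modulo that kernel. So these $2d$ rows are independent, and there is a matrix $C$ with $\mu C=0$ and $\mu BC=\mu$. Take $w=Cy$, which lies in $W$ when $W$ is large enough. Along the resulting curves,
\[
\mu x=t\mu y+t^2\mu By=t\,\mu Bx.
\]
Their union is therefore an $X_B$-Kakeya set inside $\{(x,t):(\mu-t\mu B)x=0\}$. This is a smooth variety of dimension $n-d$, since $\mu-t\mu B$ has rank $d$ for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tan}]
We use the rotation from \cite[Proposition 2.5(iii)]{Nad}, in complex notation. Given an $X_{\tan}$-Kakeya set $K$, let
\[
K^*=\{(\bar x,\,x_m-\arg z,\,z,\,t):(\bar x,x_m,t)\in K,\ z\in\mathbb C,\ |z-1|\le\tfrac12\}\subset\R^{n+2}.
\]
Then $\dimH K^*\le\dimH K+2$. If $\gamma_{y,w}\subset K$ and $|\zeta-1|<\frac1{10}$, then $z=\zeta(t+iw_m)$ satisfies $|z-1|\le\frac12$ and $\arg z=\arg\zeta+\arctan(w_m/t)$. So $K^*$ contains the graph of
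\[
t\mapsto\bigl(\bar w-t^2\bar y,\ -\arg\zeta-ty_m,\ \zeta(t+iw_m)\bigr).
\]
This has $n-2$ real coordinates of degree at most two and three of degree at most one. The leading vectors $(-y,\zeta)$ cover an open set. Proposition \ref{prop:poly}, with $N=2n$, gives $\dimH K^*=n+2$, and hence $\dimH K=n$.
\end{proof}

\end{document}
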